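\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{pp}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Pf}{\mathrm{Pf}}

\title{Smoothable crossings:\\ a stability theorem for log symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which closed log symplectic manifolds with normal crossing degeneracy locus keep their form under every small smooth perturbation of the Poisson bracket. The only obstruction lives on the pairwise intersections of the hypersurfaces, and is read off from the residues of the symplectic form. When it is absent, all nearby Poisson structures are classified by the second logarithmic cohomology group. This is the case for every closed toric log symplectic manifold, and for an explicit family on each sphere $S^{2n}$, $n\ge2$. The result extends theorems of Moser, Radko, and M\u arcu\c t--Osorno Torres to singular degeneracy loci.
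\end{abstract}

\tableofcontents

\section{Introduction}

Moser~\cite{Moser} proved that the symplectic forms near a given one on a closed manifold are classified by their cohomology classes. Comparable results for Poisson structures are rare, because the deformation complex is elliptic only where the structure is symplectic. One case is well understood: that of a Poisson structure $\pi$ on $M^{2n}$ whose Pfaffian $\pi^n$ vanishes transversely. Such structures were studied by Radko~\cite{Radko} on surfaces and by Guillemin, Miranda and Pires~\cite{GMP} in general, and M\u arcu\c t and Osorno Torres~\cite{MOT} classified all Poisson structures near them. Transversality is an open condition, so in this case the degeneracy locus persists for free.

Gualtieri, Li, Pelayo and Ratiu~\cite{GLPR} considered the much larger class of \emph{log symplectic manifolds} whose degeneracy locus $Z$ has normal crossings, and developed a Delzant correspondence for the toric ones. Here it is no longer clear that the class survives perturbation. When $n\ge2$, keeping the crossings imposes infinitely many conditions on a bivector, and they can hold for all nearby Poisson structures only if the Jacobi identity forces them. Sometimes it does not: on the torus, the Poisson structure $(\sin x\sin y+\varepsilon)\,\partial_x\wedge\partial_y$ has crossings for $\varepsilon=0$ and none for small $\varepsilon\ne0$. The same example shows that the identification of Poisson cohomology with logarithmic cohomology, stated in the appendix of~\cite{GLPR}, needs a hypothesis.

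In the smooth category, the earlier results that we know of are infinitesimal or local. Lanius~\cite{Lanius} computed the Poisson cohomology for a special class of normal crossing structures, and Dufour, Haraki and Wade~\cite{DH,DW} studied normal forms and persistence of quadratic zeros. For compact \emph{complex} manifolds much more is known, by work of Ran~\cite{Ran} and of Matviichuk, Pym and Schedler~\cite{MPS}. The latter describe the holomorphic deformation space under a hypothesis called holonomicity. They discovered that the deformations of the divisor are governed by certain \emph{smoothable} strata of codimension two. We take this notion from them, along with the integrality condition~\eqref{eq:w}.

We prove that smoothable strata decide the question for smooth Poisson structures, with no analyticity, holonomicity or symmetry assumed. Call a component of the intersection of two hypersurfaces of $Z$ a \emph{crossing}. The following is a short form of Theorem~\ref{main}.

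\begin{theorem*}[Stability of log symplectic manifolds]
Let $\pi$ be a log symplectic structure on a closed manifold $M$, with normal crossing divisor $Z$. The following are equivalent:
\begin{enumerate}
\item[(a)] every Poisson structure close to $\pi$ is, after a small diffeomorphism, log symplectic with divisor $Z$;
\item[(b)] no crossing is smoothable;
\item[(c)] the natural map from $H^2(M,\log Z)$ to the Poisson cohomology $H^2_\pi(M)$ is an isomorphism.
\end{enumerate}
In this case the Poisson structures near $\pi$, modulo small diffeomorphisms, are parametrized by a neighborhood of zero in $H^2(M,\log Z)$.
\end{theorem*}

Thus the deeper strata of $Z$ never cause instability by themselves. Condition (b) is explicit, and it holds generically as soon as each crossing meets a third hypersurface. It also holds for \emph{every} closed toric log symplectic manifold. Consequently no small Poisson perturbation can destroy the torus symmetry, and the toric structures with a fixed point form an open subset of the space of all Poisson structures. On $S^{2n}$, $n\ge2$, which has no log symplectic structure with smooth divisor~\cite{MOT2}, we obtain an explicit open set of Poisson structures with $n(2n+1)$ moduli.

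When smoothable crossings exist, we compute $H^2_\pi(M)$ and show that each of them can actually be smoothed. We also show that a nearby Poisson structure keeps the whole divisor as soon as it keeps one singular point near a chosen generic point of each smoothable crossing. We do not classify the Poisson structures in which crossings have been smoothed.

The proof uses the Nash--Moser method, which was brought into Poisson geometry by Conn~\cite{Conn} and developed by M\u arcu\c t~\cite{Marcut}. In those works the estimates come from compactness of a group or groupoid, which is not available here. Instead, we measure the failure of the hypersurfaces of $Z$ to be Poisson submanifolds. One part of this defect can be removed by an algebraic formula. The rest lives on the crossings, where the Jacobi identity subjects it to a differential equation with regular singularities.

The paper is organized as follows. Section~\ref{sec:cross} defines smoothable crossings, gives examples, and constructs the smoothings. Section~\ref{sec:defect} solves the linearized problem and proves the main quadratic estimate. Section~\ref{sec:main} proves the theorem and derives its consequences. The analytic lemmas are collected in the Appendix.

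\section{Notation and conventions}

\begin{enumerate}
\item \emph{Manifolds.} $M$ is a closed connected manifold of dimension $2n$, not necessarily orientable. Spaces of tensors and the group $\Diff(M)$ carry the $C^\infty$ topology, and $\|\cdot\|_k$ is the $C^k$ norm.

\item \emph{Divisors.} $Z$ is a finite union of closed connected embedded hypersurfaces $Z_i$ with normal crossings. Thus $M$ is covered by \emph{adapted charts}: cubes in which the $Z_i$ that appear are distinct coordinate hyperplanes. A \emph{crossing} is a connected component $S$ of some $Z_i\cap Z_j$, $i<j$, and $S^\circ\subset S$ is the set of points lying on no third hypersurface. We write $N_i$ for the normal line bundle of $Z_i$, and $L_S=(N_i\otimes N_j)|_S$. The letters $x,y$ denote local defining functions for $Z_i,Z_j$. They trivialize $N_i$ and $N_j$.

\item \emph{Logarithmic tensors.} Put $A=TM(-\log Z)$, and let $A_i$, $A_S$ be the log tangent bundles of $Z_i$, $S$ for the divisors cut out by the remaining hypersurfaces. Along $Z_i$ the bundle $A$ has the canonical section $v_i=x\partial_x$, and
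\[
A_i=A|_{Z_i}/\langle v_i\rangle,\qquad A_S=A|_S/\langle v_i,v_j\rangle .
\]
A multivector is \emph{logarithmic} if it is a section of $\wedge^\bullet A$. This holds if and only if its contraction with $dx$ vanishes on $Z_i$, for every $i$. Since $\|f/x\|_k\le C\|f\|_{k+1}$ when $f$ vanishes on $\{x=0\}$, the $C^k$ norm of a section of $\wedge^pA$ is bounded by a multiple of its $C^{k+p}$ norm as a multivector.

\item \emph{Brackets.} For a bivector $P$ put $\{f,g\}_P=P(df,dg)$. We normalize the Schouten bracket of two bivectors by
\[
[P,R](df,dg,dh)=\sum_{\text{cyclic}}\big(\{f,\{g,h\}_R\}_P+\{f,\{g,h\}_P\}_R\big).
\]
The bracket of logarithmic bivectors is logarithmic.

\item \emph{Log symplectic forms.} The inverse $Q$ of a nondegenerate section $\Omega$ of $\wedge^2A^*$ is defined by $Q(\cdot,\iota_v\Omega)=v$. Under the resulting isomorphism $A^*\cong A$, the form $d\Omega$ corresponds to a nonzero constant multiple of $[Q,Q]$. Both $\Omega$ and $Q$ are called \emph{log symplectic} if $d\Omega=0$. A Poisson structure $P$ is log symplectic with divisor $Z$ exactly when $P^n$ is locally a unit times the product of the defining functions of the $Z_i$. Indeed, Hamiltonian flows preserve the zero set of $P^n$, so such a $P$ is logarithmic. The logarithmic de Rham cohomology is finite dimensional, and~\cite{GLPR,MS}
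\[
H^2(M,\log Z)\cong H^2(M)\oplus\bigoplus_iH^1(Z_i)\oplus\bigoplus_{i<j}H^0(Z_i\cap Z_j).
\]

\item \emph{Residues.} Throughout, $\omega$ is a fixed log symplectic form with inverse $\pi$. Its residue $\alpha_i=\iota_{v_i}\omega$ is a closed logarithmic 1-form on $Z_i$. Its \emph{biresidue} $c_{ij}=\omega(v_i,v_j)$ is locally constant on $Z_i\cap Z_j$.
\end{enumerate}

\section{Smoothable crossings}\label{sec:cross}

\subsection{The defect of a bivector}

\begin{defn}
For a bivector $P$ on $M$, put
\[
\eta_i(P)=P(dx,\cdot)|_{Z_i}\in\Gamma(N_i\otimes TZ_i),\qquad
e_S(P)=P(dx,dy)|_S\in\Gamma(L_S).
\]
The \textbf{defect} of $P$ is the collection $\nu(P)=(\eta_i(P))_i$.
\end{defn}

\begin{pp}
The defect vanishes exactly when $P$ is logarithmic. The section $e_S(P)$ is the component of $\eta_i(P)$ normal to $S$. Hence $\eta_i(P)$ is a logarithmic vector field on $Z_i$ exactly when $e_S(P)=0$ for all crossings $S\subset Z_i$.

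Let $Q$ be a logarithmic bivector, not necessarily Poisson. It induces sections $Q_i$ of $\wedge^2A_i$ and $Q_S$ of $\wedge^2A_S$. We also use the local logarithmic vector fields
\[
a=Q(d\log x,\cdot),\qquad b=Q(d\log y,\cdot),
\]
and denote their images in $A_i$ or $A_S$ by the same letters.
\end{pp}

\begin{lemma}\label{formulas}
Let $Y$ be a vector field and $R$ a bivector. Put $u=Y(x)|_{Z_i}$, $\eta=\eta_i(R)$ and $e=e_S(R)$. Then
\begin{align}
\eta_i(\Lie_YQ)&=u\,a+Q_i(\cdot,du),\label{eq:f1}\\
[Q,R](dx,\cdot,\cdot)|_{Z_i}&=\Lie_\eta Q_i+\eta\wedge a,\label{eq:f2}\\
[Q,R](dx,dy,\cdot)|_S&=e\,(a+b)-Q_S(de,\cdot).\label{eq:f3}
\end{align}
In particular, $e_S(\Lie_YQ)=0$.
\end{lemma}

\begin{proof}
We have $\{x,g\}_Q=x\,a(g)$. Restricting
\[
(\Lie_YQ)(dx,dg)=Y(x\,a(g))-\{Y(x),g\}_Q-x\,a(Y(g))
\]
to $Z_i$ gives~\eqref{eq:f1}. Its right side is logarithmic, which proves the last assertion.

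Next restrict $[Q,R](dx,dg,dh)$ to $Z_i$. The terms with outer bracket $Q$ give $-\{g,\eta(h)\}_Q-\{\eta(g),h\}_Q$. The terms with outer bracket $R$ give $\eta(\{g,h\}_Q)+\eta(g)a(h)-\eta(h)a(g)$. Their sum is~\eqref{eq:f2}. Putting $g=y$ and restricting to $S$ gives~\eqref{eq:f3}.
\end{proof}

\subsection{The equation along a crossing}

\begin{pp}
By~\eqref{eq:f3}, the formula
\[
D^Q_S\,e=e\,(a+b)-Q_S(de,\cdot)
\]
is independent of the trivializations, and defines an operator $\Gamma(L_S)\to\Gamma(L_S\otimes A_S)$. We write $D_S=D^\pi_S$.
\end{pp}

\begin{defn}
The crossing $S$ is \textbf{smoothable} if $D_Se=0$ has a nonzero smooth solution.
\end{defn}

\begin{prop}\label{criterion}
Let $S\subset Z_i\cap Z_j$ be a crossing with biresidue $c=c_{ij}$.
\begin{enumerate}
\item If $c=0$, then $\alpha_i$ is a section of $A_S^*$ and $\alpha_i(D_Se)=e$. Hence $S$ is not smoothable.
\item If $c\ne0$, then $\pi_S$ is nondegenerate and $D_Se=-\pi_S(de-e\theta,\cdot)$, where
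\[
\theta=d\log x+d\log y-(\alpha_i-\alpha_j)/c
\]
is a locally defined closed logarithmic 1-form on $S$. Its residue along $S\cap Z_k$ is
\begin{equation}\label{eq:w}
w_k=(c_{jk}+c_{ki})/c_{ij}.
\end{equation}
\item $S$ is smoothable if and only if $c\neq0$, all the $w_k$ are nonnegative integers, and the local solutions of $de=e\theta$ have trivial monodromy. In that case $\ker D_S$ is a line, and its nonzero elements vanish nowhere on $S^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
If $c=0$, then $\alpha_i$ annihilates $v_i$ and $v_j$. From $\pi(\cdot,\alpha_i)=v_i$ we get $\alpha_i(a)=1$, $\alpha_i(b)=0$ and $\pi_S(\cdot,\alpha_i)=0$. This proves (1).

Let $c\ne0$. The covectors which $\pi$ sends into $\langle v_i,v_j\rangle$ are spanned by $\alpha_i,\alpha_j$, and no nonzero one annihilates both $v_i$ and $v_j$. So $\pi_S$ is nondegenerate. The forms $\alpha_i-c\,d\log y$ on $Z_i$ and $\alpha_j+c\,d\log x$ on $Z_j$ are closed and have no pole along $S$. Thus $\theta$ is a closed section of $A_S^*$, and $\theta(v_k)=w_k$. Now $D_Se$ is the image in $A_S$ of $\pi(\zeta,\cdot)$, where
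\[
\zeta=e\,(d\log x+d\log y)-de=e\,(\alpha_i-\alpha_j)/c-(de-e\theta).
\]
The first summand is sent into $\langle v_i,v_j\rangle$. This proves (2).

In an adapted chart on $S$ we can write $\theta=df+\sum w_k\,d\log z_k$ with $f$ smooth. On each orthant, a solution is a constant times $\exp(f)\prod|z_k|^{w_k}$. Suppose that a smooth solution is nonzero on one side of the wall $z_k=0$. Then $w_k$ is a nonnegative integer, and the solution continues across the wall as a multiple of $z_k^{w_k}$. Since $S$ is connected, (3) follows.
\end{proof}

\subsection{Examples}

\begin{example}
On a surface $A_S=0$, so every crossing is smoothable.
\end{example}

\begin{example}\label{sphere}
Let $n\ge2$, let $Z$ be cut out on the unit sphere $S^{2n}\subset\RR^{2n+1}$ by the coordinate hyperplanes, and for a skew matrix $c$ put
\[
\omega_c=\sum_{i<j}c_{ij}\,d\log x_i\wedge d\log x_j .
\]
A structure of this kind on $S^4$ appears in~\cite{MS}. The fiber of $A$ at $x$ is the hyperplane $\{v:\sum x_k^2v_k=0\}$. So $\omega_c$ is log symplectic exactly when $\ker c$ is a line spanned by a vector with positive entries. Such matrices form a nonempty open set.

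On $Z_i\cap Z_j\cong S^{2n-2}$, when $c_{ij}\ne0$, we find $\theta=\sum_{k\ne i,j}w_k\,d\log x_k$. Hence this crossing is smoothable exactly when $c_{ij}\ne0$ and all the numbers~\eqref{eq:w} are nonnegative integers. The solution is then $e=\prod_{k\ne i,j}x_k^{w_k}$.
\end{example}

\begin{pp}
As in the classification theorem of~\cite{GLPR}, we call $(M,Z,\omega)$ \emph{toric} if the torus $T^n$ acts effectively, preserving $\omega$, and $\omega$ vanishes on each pair of generating vector fields.
\end{pp}

\begin{prop}\label{toric}
A closed toric log symplectic manifold has no smoothable crossing.
\end{prop}

\begin{proof}
The torus preserves each crossing $S$. A circle subgroup which fixes $S$ pointwise also acts trivially on the real lines $N_i,N_j$, hence on $M$. So the action is locally free on a dense subset of $S$. At a point $p\in S^\circ$ of this subset, the generating vector fields span a Lagrangian subspace $\Lambda\subset A_p$ with $\Lambda\cap\langle v_i,v_j\rangle=0$.

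Suppose that $e$ spans $\ker D_S$. It is invariant, since a torus acts trivially on a real line. Take for $x,y$ the signed distances to $Z_i,Z_j$ in an invariant metric. Then $de$, $d\log x$ and $d\log y$ annihilate $\Lambda$. As $de=e\theta$ and $e(p)\ne0$, so does $\alpha_i-\alpha_j$. Hence $v_i-v_j\in\Lambda^\perp=\Lambda$, a contradiction.
\end{proof}

\subsection{Smoothing a crossing}

\begin{pp}
A vector field $E$ defined near $S$ is \emph{Euler-like} if it vanishes on $S$, and $E(f)-f$ vanishes to second order on $S$ whenever $f|_S=0$. Such a field is the Euler field of a tubular neighborhood of $S$~\cite{BLM}. If $E$ is tangent to $Z$, the neighborhood is \emph{adapted}: it is a disc bundle in $N_i\oplus N_j$, in which $Z_i,Z_j$ are the two summands and every other $Z_k$ is a union of fibers. Adapted neighborhoods exist, since the local fields $x\partial_x+y\partial_y$ can be patched by a partition of unity.
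\end{pp}

\begin{prop}\label{smoothing}
Let $S$ be a crossing with biresidue $c$, and let $0\ne e\in\ker D_S$. There is a smooth family $P_\varepsilon$ of Poisson structures on $M$ with $P_0=\pi$ such that:
\begin{enumerate}
\item on a fixed adapted neighborhood of $S$, we have $P_\varepsilon^n=\big(1+\varepsilon ce/(xy)\big)\,\pi^n$;
\item the derivative $R$ of $P_\varepsilon$ at $\varepsilon=0$ has $e_S(R)=e$, and $e_{S'}(R)=0$ for $S'\ne S$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A homogeneous model.} Choose an adapted neighborhood with projection $p$ and orthonormal fiber coordinates $x,y$, which are defined up to sign. Along $S$,
\[
\alpha_i+\alpha_j=c\,(d\log y-d\log x)+\vartheta
\]
for a closed logarithmic 1-form $\vartheta$ on $S$. Put $\gamma=c\,(d\log y-d\log x)+p^*\vartheta$ and $E=\pi(\cdot,\gamma)$. Since $\gamma$ is closed, $\Lie_E\pi=0$. As a section of $A$, the field $E$ equals $v_i+v_j$ along $S$, so it is Euler-like.

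From now on we use the adapted neighborhood whose Euler field is $E$. We again write $x,y$ for orthonormal fiber coordinates, scaled so that the neighborhood contains $\{r\le4\}$, where $r^2=x^2+y^2$.

\emph{The local deformation.} Let $\beta=e\,\partial_x\wedge\partial_y$, with $e$ constant along the fibers. It is tangent to the two-dimensional fibers, so $[\beta,\beta]=0$. Since $\Lie_E\beta=-2\beta$, the trivector $[\pi,\beta]$ is homogeneous of weight $-2$. Its coefficients containing both $\partial_x$ and $\partial_y$ are therefore constant along the fibers. The others are smooth and homogeneous of negative degree, so they vanish. By~\eqref{eq:f3} the first ones are given by $D_Se=0$. Hence $\pi_\varepsilon=\pi+\varepsilon\beta$ is Poisson. The function $\omega(x\partial_x,y\partial_y)$ is invariant under scaling, so it equals $c$. This gives
\[
\pi_\varepsilon^n=\big(1+\varepsilon ce/(xy)\big)\,\pi^n .
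\]

\emph{Gluing.} We show that this deformation is trivial near the shell $\{1\le r\le3\}$. Let $g_\varepsilon$ be the flow of the vertical field $-ce\,(y\partial_x+x\partial_y)/r^2$. Then $g_\varepsilon^*(xy+\varepsilon ce)=xy$. So, near the shell and for small $\varepsilon$, the Poisson structures $g_\varepsilon^*\pi_\varepsilon$ form a smooth family of log symplectic structures with divisor $Z$. Put
\[
E_\varepsilon=(g_\varepsilon)_*\big((g_\varepsilon^*\pi_\varepsilon)(\cdot,\gamma)\big),\qquad
Y_\varepsilon=\frac{E-E_\varepsilon}{2\varepsilon}.
\]
The field $E_\varepsilon$ preserves $\pi_\varepsilon$, because $\gamma$ is closed. Since $E_0=E$, the family $Y_\varepsilon$ is smooth at $\varepsilon=0$ too. Moreover
\[
\Lie_{Y_\varepsilon}\pi_\varepsilon=\frac1{2\varepsilon}\Lie_E\pi_\varepsilon=-\beta=-\frac{d}{d\varepsilon}\pi_\varepsilon .
\]
Let $\chi$ be supported in $\{1<r<3\}$ and equal to $1$ near $\{r=2\}$. The isotopy $\psi_\varepsilon$ generated by $\chi Y_\varepsilon$ satisfies $\psi_\varepsilon^*\pi_\varepsilon=\pi$ near $\{r=2\}$, for small $\varepsilon$. Define $P_\varepsilon$ to be $\psi_\varepsilon^*\pi_\varepsilon$ on $\{r\le2\}$ and $\pi$ elsewhere.

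Property (1) holds on $\{r<1\}$. The derivative $R$ equals $\beta+\Lie_{\chi Y_0}\pi$ on $\{r\le2\}$ and vanishes elsewhere. Property (2) follows from Lemma~\ref{formulas}, since $\beta$ is tangent to each $Z_k$ with $k\ne i,j$.
\end{proof}

\section{Removing the defect}\label{sec:defect}

\subsection{The linearized problem}

\begin{pp}\label{operators}
We fix three linear operators. Each is defined in the charts of a finite adapted atlas and then patched by a partition of unity. If the $p$-th coordinate of a chart defines a hypersurface of $Z$, let $r_p$ be the operator on functions which sets that coordinate to zero. Otherwise put $r_p=0$.
\begin{enumerate}
\item For a bivector $P$, define $R(P)$ by $R^{pq}=(r_p+r_q-r_pr_q)P^{pq}$. Then $P-R(P)$ is logarithmic, and $\|R(P)\|_k\le C_k\|\nu(P)\|_k$.
\item For $\eta=\eta_i(P)$, define $\widetilde\eta$ by $\widetilde\eta^{\,p}=(1-r_p)\eta^p$. Then $\widetilde\eta$ is logarithmic on $Z_i$, and $\|\eta-\widetilde\eta\|_k\le C_k\sum_S\|e_S(P)\|_k$.
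\item For sections $u_i\in\Gamma(N_i)$, define $Y=\sum_iu_i\,\partial_{x_i}$, with $u_i$ extended independently of the defining coordinate $x_i$. The normal component of $Y$ along $Z_i$ is $u_i$, and $\|Y\|_k\le C_k\sum_i\|u_i\|_k$.
\end{enumerate}
The next identity inverts~\eqref{eq:f1} without any integration.
\end{pp}

\begin{lemma}\label{contraction}
Let $Q$ be a nondegenerate logarithmic bivector with inverse $\Omega$, and put $\alpha=\iota_{v_i}\Omega\in\Gamma(A_i^*)$. Then $\alpha(a)=1$ and $Q_i(\cdot,\alpha)=0$. If $\eta$ is a logarithmic vector field on an open subset of $Z_i$ and $u=\alpha(\eta)$, then
\begin{equation}\label{eq:contr}
\eta-u\,a-Q_i(\cdot,du)=Q_i(\cdot,\iota_\eta d\alpha)+(\Lie_\eta Q_i+\eta\wedge a)(\cdot,\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The first two equalities follow from $Q(\cdot,\alpha)=v_i$. They give
\[
(\Lie_\eta Q_i)(\cdot,\alpha)=-Q_i(\cdot,\Lie_\eta\alpha)=-Q_i(\cdot,du+\iota_\eta d\alpha),\qquad
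(\eta\wedge a)(\cdot,\alpha)=\eta-u\,a .
\]
Adding these proves~\eqref{eq:contr}.
\end{proof}

\begin{pp}
The form $\omega$ identifies the logarithmic de Rham complex with the subcomplex of logarithmic multivectors in the Poisson complex. In degree two, the induced map on cohomology is described as follows.
\end{pp}

\begin{theorem}\label{cohomology}
There is an exact sequence
\[
0\longrightarrow H^2(M,\log Z)\longrightarrow H^2_\pi(M)\xrightarrow{\ (e_S)\ }\bigoplus_S\ker D_S\longrightarrow0 .
\]
Hence $\dim H^2_\pi(M)$ exceeds $\dim H^2(M,\log Z)$ by the number of smoothable crossings.
\end{theorem}

\begin{proof}
By Lemma~\ref{formulas}, $e_S$ sends cocycles into $\ker D_S$ and kills coboundaries. It also kills logarithmic bivectors. Surjectivity follows from Proposition~\ref{smoothing}.

Suppose that $\Lie_Y\pi$ is logarithmic. Applying $\alpha_i$ to~\eqref{eq:f1} gives $u=0$, so $Y$ is logarithmic. This proves injectivity.

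Finally, let $[\pi,R]=0$ and $e_S(R)=0$ for all $S$. Then each $\eta_i(R)$ is logarithmic. Let $Y$ have normal components $u_i=\alpha_i(\eta_i(R))$. For $Q=\pi$ and $\eta=\eta_i(R)$, the right side of~\eqref{eq:contr} vanishes, by~\eqref{eq:f2} and $d\alpha_i=0$. By~\eqref{eq:f1}, $R-\Lie_Y\pi$ is logarithmic.
\end{proof}

\subsection{An estimate along the crossings}

\begin{pp}\label{boxes}
For each smoothable crossing $S$, choose a point $p_S\in S^\circ$ and an adapted chart centered at $p_S$ which meets only $Z_i$ and $Z_j$. In this chart the Pfaffian of the matrix of $\pi$ is $xy\,g_0$, where $g_0$ has no zeros. Fix a closed cube $B_S$ centered at $p_S$, so small that $g_0+x\partial_xg_0$ and $g_0+y\partial_yg_0$ have no zeros on it. For $e\in\Gamma(L_S)$ put
\[
m_S(e)=\min_{B_S\cap S}|e| .
\]
If $S$ is not smoothable, put $m_S(e)=0$.
\end{pp}

\begin{prop}\label{estimate}
For every sufficiently large $k$ there is a constant $C$ such that
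\[
\|e\|_k\le C\big(\|D_S^Qe\|_k+m_S(e)\big)
\]
for all crossings $S$, all $e\in\Gamma(L_S)$, and all sections $Q$ of $\wedge^2A$ which are sufficiently $C^k$-close to $\pi$. Here $D_S^Qe$ is measured as a section of $L_S\otimes A_S$.
\end{prop}

\begin{proof}
Suppose first that the biresidue of $\omega$ on $S$ is zero. Then $\alpha_i(D_S^Qe)=\rho e+\nabla_Ve$ for a function $\rho$ and a vector field $V$ on $S$, where $\nabla$ is a metric connection on $L_S$. Both $\rho$ and $V$ depend algebraically on $Q$, and for $Q=\pi$ we have $\rho=1$ and $V=0$, by Proposition~\ref{criterion}. The estimate follows from Lemma~\ref{transport}.

Now suppose that the biresidue is nonzero. For $Q$ near $\pi$ the bivector $Q_S$ is nondegenerate, so $D_S^Qe=-Q_S(\nabla^Qe,\cdot)$ for a logarithmic connection $\nabla^Q$ on $L_S$. The difference $\nabla^Q-\nabla^\pi$ has order zero and is $C^k$-small. It is therefore enough to prove
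\begin{equation}\label{eq:conn}
\|e\|_k\le C\big(\|\nabla^\pi e\|_k+m_S(e)\big).
\end{equation}

A $C^1$ solution of $\nabla^\pi e=0$ is determined by its values at one point in each of the finitely many components of $S^\circ$. The spaces of $C^k$ solutions thus form a decreasing sequence of finite-dimensional spaces, which stabilizes. Take $k$ so large that all $C^k$ solutions are smooth and Lemma~\ref{singular} applies.

If~\eqref{eq:conn} fails, there are sections $e_l$ with $\|e_l\|_k=1$, $\|\nabla^\pi e_l\|_k\to0$ and $m_S(e_l)\to0$. A subsequence converges in $C^{k-1}$ by the Arzel\`a--Ascoli theorem. By Lemma~\ref{singular}, applied to differences, it converges in $C^k$. The limit $e$ is a nonzero solution, and it is smooth. So $S$ is smoothable, and $m_S(e)=0$ means that $e$ vanishes at a point of $S^\circ$. This contradicts Proposition~\ref{criterion}.
\end{proof}

\subsection{The quadratic estimate}

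\begin{defn}
A \textbf{singular point} of a bivector $P$ is a point at which $P^n$ vanishes together with its first derivatives. We call $P$ \textbf{pinned} if it has a singular point in $B_S$ for every smoothable crossing $S$.
\end{defn}

When there are no smoothable crossings, every bivector is pinned.

\begin{prop}\label{key}
There are constants $s_0\ge2$, $\delta>0$, $C$ and $C_k$ with the following property. For every pinned Poisson structure $P$ with $\|P-\pi\|_{s_0}\le\delta$, there is a vector field $Y$ such that
\begin{align}
\|Y\|_2&\le C\,\|\nu(P)\|_{s_0},\label{eq:k1}\\
\|\nu(P-\Lie_YP)\|_0&\le C\,\|\nu(P)\|_{s_0}^2,\label{eq:k2}\\
\|Y\|_k&\le C_k\,(1+\|P\|_{k+2})\qquad\text{for all }k\ge0.\label{eq:k3}
\end{align}
\end{prop}

\begin{proof}
Let $F$ be a tensor depending on $P$. We write $F=O(\nu^m)$ if for each $k$ there are $s$ and $C$ such that $\|F\|_k\le C\|\nu(P)\|_s^m$ for all pinned Poisson structures with $\|P-\pi\|_s\le1/C$. This property is preserved by differentiation and restriction. For a logarithmic multivector, it does not depend on whether we use the norms of $TM$ or of $A$.

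Put $R=R(P)$ and $Q=P-R$. Then $R=O(\nu)$, and $Q$ is logarithmic and close to $\pi$. So $Q$ has an inverse $\Omega$, and any given norms of $Q$ and $\Omega$ are bounded when $s$ is large. The Jacobi identity for $P$ reads
\begin{equation}\label{eq:jac}
[Q,Q]+2[Q,R]+[R,R]=0 .
\end{equation}
The first term is logarithmic, and the last is $O(\nu^2)$. Put $\eta=\eta_i(P)=\eta_i(R)$ and $e=e_S(P)=e_S(R)$. Lemma~\ref{formulas} gives
\begin{equation}\label{eq:approx}
\Lie_\eta Q_i+\eta\wedge a=O(\nu^2),\qquad D^Q_Se=O(\nu^2).
\end{equation}

\emph{Step 1: $e=O(\nu^2)$.} By Proposition~\ref{estimate} and~\eqref{eq:approx}, it suffices to show that $m_S(e)=O(\nu^2)$ when $S$ is smoothable. On $B_S$, write
\[
\Pf(Q)=xy\,g,\qquad \Pf(P)=xy\,g+\ell .
\]
Here $g$ is close to $g_0$, and $\ell=O(\nu)$. At a singular point $q\in B_S$ we have
\[
y\,(g+x\partial_xg)=-\partial_x\ell,\qquad x\,(g+y\partial_yg)=-\partial_y\ell,\qquad \ell=-xy\,g .
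\]
By the choice of $B_S$, both $x(q)$ and $y(q)$ are $O(\nu)$, and so $\ell(q)=O(\nu^2)$. Let $q'\in B_S\cap S$ be obtained from $q$ by setting $x=y=0$. The mean value theorem gives $\ell(q')=O(\nu^2)$. On $S$ the rows of $Q$ indexed by $x$ and $y$ vanish, so $\ell|_S=\pm e\,\Pf(Q_S)+O(\nu^2)$. By Proposition~\ref{criterion}, $\Pf(Q_S)$ is bounded away from zero on $B_S\cap S$. Hence $e(q')=O(\nu^2)$.

\emph{Step 2: the vector field.} Let $\alpha=\iota_{v_i}\Omega$. Using the operators of Paragraph~\ref{operators}, put $u_i=\alpha(\widetilde\eta)\in\Gamma(N_i)$, and let $Y$ be the field with normal components $u_i$. Clearly $Y=O(\nu)$.

In logarithmic norms, $\|\widetilde\eta\|_k\le C_k\|P\|_{k+1}$ and $\|Q\|_k\le C_k\|P\|_{k+2}$. The estimates for products and inverses in Paragraph~\ref{standard} then give~\eqref{eq:k3} on a fixed $C^2$-neighborhood of $\pi$.

\emph{Step 3: the remaining defect.} By Step 1, $\eta-\widetilde\eta=O(\nu^2)$. So the first relation in~\eqref{eq:approx} also holds for $\widetilde\eta$. By~\eqref{eq:jac} we have $[Q,Q]=O(\nu)$. Therefore $d\Omega=O(\nu)$, and $d\alpha=-\iota_{v_i}d\Omega=O(\nu)$. Applying~\eqref{eq:contr} to $\widetilde\eta$, and then using~\eqref{eq:f1}, we find
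\[
\eta=u_i\,a+Q_i(\cdot,du_i)+O(\nu^2)=\eta_i(\Lie_YQ)+O(\nu^2).
\]
Since $\Lie_YR=O(\nu^2)$, it follows that $\nu(P-\Lie_YP)=O(\nu^2)$. Taking $s_0$ large and $\delta$ small yields~\eqref{eq:k1} and~\eqref{eq:k2}.
\end{proof}

\section{The stability theorem}\label{sec:main}

\begin{defn}
The log symplectic structure $\pi$ is \textbf{stable} if, for each neighborhood $\mathcal U$ of the identity in $\Diff(M)$, every Poisson structure $P$ sufficiently close to $\pi$ admits $\Phi\in\mathcal U$ such that $\Phi^*P$ is log symplectic with divisor $Z$.
\end{defn}

\begin{pp}
Choose closed logarithmic 2-forms $\sigma(\tau)$ which represent the classes $\tau\in H^2(M,\log Z)$ and depend linearly on $\tau$. For small $\tau$, let $\pi^\tau$ be the inverse of $\omega+\sigma(\tau)$. Let $\frac12B_S$ be the cube with the same center as $B_S$ and half its size.
\end{pp}

\begin{theorem}\label{main}
Let $(M,Z,\omega)$ be a closed log symplectic manifold with normal crossing divisor, and let $\pi$ be its Poisson structure.
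\begin{enumerate}
\item For each neighborhood $\mathcal U$ of the identity in $\Diff(M)$, there is a neighborhood $\mathcal V$ of $\pi$ with the following property. If $P\in\mathcal V$ is Poisson and has a singular point in $\frac12B_S$ for every smoothable crossing $S$, then $\Phi^*P$ is log symplectic with divisor $Z$ for some $\Phi\in\mathcal U$.
\item The following are equivalent:
\begin{enumerate}
\item $\pi$ is stable;
\item no crossing is smoothable;
\item $H^2(M,\log Z)\to H^2_\pi(M)$ is an isomorphism.
\end{enumerate}
\item Suppose that $\pi$ is stable, and let $\mathcal W$ be any sufficiently small neighborhood of $(\mathrm{id},0)$ in $\Diff(M)\times H^2(M,\log Z)$. Then the structures $\Phi_*\pi^\tau$ with $(\Phi,\tau)\in\mathcal W$ fill a neighborhood of $\pi$ in the space of Poisson structures, and $\Phi_*\pi^\tau$ determines $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
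\mbox{}

\medskip\noindent\emph{Part 1:}
We use the estimates of Paragraph~\ref{standard}. Decrease $\delta$ so that every logarithmic bivector within $\delta$ of $\pi$ in the $C^2$ norm is nondegenerate as a section of $\wedge^2A$. Choose $s\ge s_0$ such that $\mathcal U$ contains a $C^s$-neighborhood of the identity, and put $K=100s$. Let $t_0$ be large and $t_{l+1}=t_l^{3/2}$. During the induction below, constants do not depend on $l$, $t_0$ or $P$.

Starting from $P_0=P$, we construct pinned Poisson structures $P_l$ with
\begin{equation}\label{eq:ind}
\|P_l-\pi\|_s\le\delta,\qquad \|\nu(P_l)\|_0\le t_l^{-1},\qquad 1+\|P_l\|_K\le t_l^{8}.
\end{equation}
Once $t_0$ is fixed, we choose $\mathcal V$ so that these hold for $l=0$, with $\delta/2$ in place of $\delta$.

Given $P_l$, write $t=t_l$. Let $Y_l$ be the field of Proposition~\ref{key}, and let $\Sigma_t$ be the smoothing operator. Put $X_l=-\Sigma_tY_l$, let $\varphi_l$ be its time-one flow, and set $P_{l+1}=\varphi_l^*P_l$.

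Interpolation gives $\|\nu(P_l)\|_s\le Ct^{-0.99+0.08}\le Ct^{-9/10}$. From~\eqref{eq:k1} and~\eqref{eq:k3} we obtain
\[
\|X_l\|_2\le Ct^{-9/10},\qquad
\|X_l+Y_l\|_1\le Ct^{-(K-3)}\|Y_l\|_{K-2}\le Ct^{-2}.
\]
Taylor's formula and~\eqref{eq:k2} now give
\[
\|\nu(P_{l+1})\|_0\le\|\nu(P_l-\Lie_{Y_l}P_l)\|_0+C\|X_l+Y_l\|_1+C\|X_l\|_2^2\le Ct^{-9/5}.
\]
For large $t_0$ this is at most $t^{-3/2}$, which is the second condition in~\eqref{eq:ind} for $l+1$.

For every $k\ge2$ we have $\|X_l\|_{k+1}\le C_kt^3\|Y_l\|_{k-2}$. Hence
\begin{equation}\label{eq:growth}
\|X_l\|_{k+1}+1+\|P_{l+1}\|_k\le C_k\,t^3\,(1+\|P_l\|_k).
\end{equation}
For $k=K$ the right side is at most $Ct^{11}\le t^{12}=t_{l+1}^8$. This is the third condition.

Both $X_l$ and $P_{l+1}-P_l$ are bounded by $Ct^{-9/10}$ in $C^0$ and by $Ct^{11}$ in $C^K$. Interpolating,
\begin{equation}\label{eq:incr}
\|X_l\|_s+\|P_{l+1}-P_l\|_s\le Ct_l^{-3/4}.
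\end{equation}
The sum of the right sides over all $l$ tends to zero as $t_0\to\infty$. For large $t_0$, the first condition in~\eqref{eq:ind} therefore persists. For the same reason, the given singular points stay in the cubes $B_S$, so $P_{l+1}$ is pinned. This completes the induction.

We next prove convergence in every norm. By~\eqref{eq:growth}, the ratio $(1+\|P_l\|_k)/t_l^8$ is multiplied at each step by at most $C_k/t_l$, so it is bounded for each $k$. Thus $\|X_l\|_k=O(t_l^{11})$ as $l\to\infty$. Interpolating between $0$ and $k=100j$ gives $\|X_l\|_j=O(t_l^{-3/4})$, so $\sum_l\|X_l\|_j<\infty$ for every $j$. The compositions $\varphi_0\circ\dots\circ\varphi_l$ therefore converge in $C^\infty$ to a diffeomorphism $\Phi$. By~\eqref{eq:incr} it lies in $\mathcal U$ if $t_0$ is large. Finally, $\Phi^*P=\lim P_l$ has zero defect and is within $\delta$ of $\pi$. It is log symplectic with divisor $Z$.

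\medskip\noindent\emph{Part 2:}
Theorem~\ref{cohomology} shows that (b) and (c) are equivalent, and Part 1 shows that (b) implies (a). Suppose that $S$ is smoothable, and take the family $P_\varepsilon$ of Proposition~\ref{smoothing}. On a fixed neighborhood of $p_S$, the Pfaffian $P_\varepsilon^n$ is a unit times $xy+\varepsilon ce$, with $ce\ne0$. For $\varepsilon\ne0$ there is no singular point in this neighborhood. But if $\Phi^*P_\varepsilon$ has divisor $Z$, then $\Phi(p_S)$ is a singular point of $P_\varepsilon$. So $\Phi$ cannot be close to the identity, and $\pi$ is not stable.

\medskip\noindent\emph{Part 3:}
By stability, it suffices to treat log symplectic forms $\omega'$ with divisor $Z$ which are close to $\omega$. The map $(\lambda,\tau)\mapsto d\lambda+\sigma(\tau)$, from $\Gamma(A^*)\times H^2(M,\log Z)$ to the closed logarithmic 2-forms, is a continuous linear surjection of Fr\'echet spaces. It is therefore open. So $\omega'=\omega+\sigma(\tau)+d\lambda$ with $\lambda$ and $\tau$ small. The forms $\omega_r=\omega+\sigma(\tau)+r\,d\lambda$, for $0\le r\le1$, are log symplectic. The logarithmic vector fields defined by $\iota_{V_r}\omega_r=-\lambda$ generate a small isotopy which pulls $\omega'$ back to $\omega+\sigma(\tau)$.

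For uniqueness, let $\Psi_*\pi^\tau=\pi^{\tau'}$ with $\Psi$ close to the identity. Then $\Psi$ preserves $Z$, and hence each $Z_i$. Patching the flat connections of adapted charts gives an affine connection for which every $Z_i$ is totally geodesic. The short geodesics from $p$ to $\Psi(p)$ define an isotopy from the identity to $\Psi$ which preserves each $Z_i$. By Cartan's formula, $\Psi$ acts trivially on logarithmic cohomology. Hence $\tau=\tau'$.
\end{proof}

\begin{corollary}
The stable log symplectic structures form an open subset of the space of all Poisson structures on $M$. If every crossing of $Z$ meets a third hypersurface, then the stable structures are dense among the log symplectic structures with divisor $Z$.
\end{corollary}

\begin{proof}
By Proposition~\ref{estimate}, the absence of smoothable crossings is an open condition on $\omega$. With Theorem~\ref{main}, this proves the first statement.

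For the second, let $f_i$ be the norm of a section of a real line bundle which vanishes transversely exactly on $Z_i$. Adding $\sum_{i<j}\lambda_{ij}\,d\log f_i\wedge d\log f_j$ to $\omega$ changes $c_{ij}$ by $\lambda_{ij}$. For generic small constants $\lambda_{ij}$, all biresidues become nonzero and all the numbers~\eqref{eq:w} become irrational. By Proposition~\ref{criterion}, no crossing is then smoothable.
\end{proof}

\begin{corollary}
Every closed toric log symplectic manifold is stable. Each Poisson structure close to it is diffeomorphic to a $T^n$-invariant log symplectic structure, which is again toric if the action has a fixed point.
\end{corollary}

\begin{proof}
Stability follows from Proposition~\ref{toric}. The torus acts trivially on logarithmic cohomology, so after averaging we may take the forms $\sigma(\tau)$ to be invariant. A closed invariant 2-form is constant on each pair of generating vector fields. These fields vanish at a fixed point, even as sections of $A$, since they annihilate the signed distances to the $Z_i$ in an invariant metric. So the constants are zero.
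\end{proof}

\begin{corollary}
Let $n\ge2$, and let $\omega_c$ be a log symplectic form on $S^{2n}$ as in Example~\ref{sphere}. Suppose that for each pair $i<j$, either $c_{ij}=0$ or one of the numbers~\eqref{eq:w} is not a nonnegative integer. Then every Poisson structure near $\omega_c^{-1}$ is carried by a small diffeomorphism to $\omega_{c'}^{-1}$, for a unique skew matrix $c'$ near $c$. In particular, the local moduli space has dimension $n(2n+1)$.
\end{corollary}

\begin{proof}
No crossing is smoothable. The groups $H^2(S^{2n})$ and $H^1(Z_i)$ vanish and each $Z_i\cap Z_j$ is connected, so the forms $d\log x_i\wedge d\log x_j$, $i<j$, represent a basis of $H^2(S^{2n},\log Z)$. Now apply Theorem~\ref{main}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Standard estimates}

\begin{pp}\label{standard}
We use the following standard facts about sections of vector bundles over a closed manifold; see~\cite[Part II]{Hamilton} and~\cite{Marcut}.
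\begin{enumerate}
\item \emph{Interpolation.} $\|f\|_j\le C\|f\|_0^{1-j/k}\|f\|_k^{j/k}$ for $0\le j\le k$.
\item \emph{Smoothing.} There are linear operators $\Sigma_t$, $t\ge1$, such that for all $j,k\ge0$,
\[
\|\Sigma_tf\|_{k+j}\le C_{j,k}\,t^j\|f\|_k,\qquad \|f-\Sigma_tf\|_k\le C_{j,k}\,t^{-j}\|f\|_{k+j}.
\]
\item \emph{Products and inverses.} $\|fg\|_k\le C_k(\|f\|_k\|g\|_0+\|f\|_0\|g\|_k)$. For bundle maps $F$ in a small $C^0$-neighborhood of a fixed isomorphism, $\|F^{-1}\|_k\le C_k(1+\|F\|_k)$.
\item \emph{Flows.} Let $\varphi$ be the time-one flow of $X$, where $\|X\|_2\le1$, and let $P$ be a tensor in a fixed $C^2$-bounded set. Then
\begin{gather*}
\|\varphi^*P\|_k\le C_k(\|P\|_k+\|X\|_{k+1}),\\
\|\varphi^*P-P\|_0\le C\|X\|_1,\qquad \|\varphi^*P-P-\Lie_XP\|_0\le C\|X\|_2^2 .
\end{gather*}
\item \emph{Infinite compositions.} If $\sum_l\|X_l\|_j<\infty$ for all $j$, then the compositions $\varphi_0\circ\dots\circ\varphi_l$ of the time-one flows converge in $C^\infty$ to a diffeomorphism. It is $C^s$-close to the identity when $\sum_l\|X_l\|_s$ is small, for $s\ge1$. This is Gronwall's inequality for the time-dependent field equal to $-X_l$ on $[l,l+1)$, whose flow gives the inverses of these compositions.
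\end{enumerate}
\end{pp}

\subsection{Two first-order estimates}

Neither of the following estimates loses derivatives. This is what allows us to perturb $\pi$ in Proposition~\ref{estimate}. In both, $L$ is a real line bundle over a closed manifold $S$.

\begin{lemma}\label{transport}
Let $\nabla$ be a metric connection on $L$. For each $k$ there are $C,\epsilon>0$ such that $\|e\|_k\le C\|\rho e+\nabla_Ve\|_k$ for all $e\in\Gamma(L)$, whenever the function $\rho$ and the vector field $V$ satisfy $\|\rho-1\|_k+\|V\|_k\le\epsilon$.
\end{lemma}

\begin{proof}
Extend $\nabla$ to $L$-valued tensors using a Riemannian metric, and put $g=\rho e+\nabla_Ve$. Differentiating $j\le k$ times gives
\[
\nabla^je+\nabla_V\nabla^je=\nabla^jg+F_j,\qquad \|F_j\|_0\le C\epsilon\|e\|_k .
\]
At a maximum of $|\nabla^je|$, the two terms on the left are orthogonal. Hence $\|\nabla^je\|_0\le\|\nabla^jg\|_0+C\epsilon\|e\|_k$. Sum over $j$ and take $\epsilon$ small.
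\end{proof}

\begin{lemma}\label{singular}
Let $\nabla$ be a connection on $L$ with logarithmic poles along a normal crossing divisor in $S$. For every sufficiently large $k$ there is a constant $C$ such that
\[
\|e\|_k\le C\big(\|\nabla e\|_k+\|e\|_{k-1}\big)\qquad\text{for all }e\in\Gamma(L),
\]
where $\nabla e$ is measured as a logarithmic form.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many closed adapted cubes $[-1,1]^d$. In one of them, let the divisor be $z_1\cdots z_m=0$. The components of $\nabla e$ are
\[
g_p=z_p\partial_pe-\theta_pe\quad(p\le m),\qquad g_p=\partial_pe-\theta_pe\quad(p>m),
\]
with $\theta_p$ smooth. Let $\mu$ be a multi-index of length $k$, and put $f=\partial^\mu e$. If $\mu_p\ge1$ for some $p>m$, then $f$ is a derivative of order $k-1$ of $g_p+\theta_pe$, and the required bound on $f$ is immediate.

Otherwise $\mu_p\ge k/m$ for some $p\le m$. For large $k$ we then have $\mu_p-\theta_p\ge1$ on the cube. Applying $\partial^\mu$ to the formula for $g_p$ gives
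\[
z_p\partial_pf+(\mu_p-\theta_p)f=h,\qquad |h|\le C\big(\|\nabla e\|_k+\|e\|_{k-1}\big).
\]
At a maximum of $|f|$ on the cube we have $f\,z_p\partial_pf\ge0$, whether $|z_p|<1$ or $z_p=\pm1$. Hence $|f|\le|h|$ at that point, which proves the lemma.
\end{proof}

\end{document}
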